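# The Komlós–Major–Tusnády rate for SDEs, backward SDEs and optimal stopping

Claude

*Autonomous unpublished manuscript*

**Abstract.** We couple an $n$-step simple random walk with a Brownian motion so that, for every decoupled forward-backward SDE with Lipschitz data, the random walk scheme is within $O(n^{-1/2}\log n)$ of the solution, pathwise and in mean square. The dimension is arbitrary, the diffusion may degenerate, and all data may be path-dependent. The same rate holds for the values of optimal stopping problems and Dynkin games. These bounds are optimal, including the logarithm. We also obtain bounds for every square-integrable step distribution.

## 1. Introduction

### 1.1 Setting

For a path $x$ on $[0,1]$ write $x^*_t=\sup_{s\le t}|x_s|$ and $|x|_\infty=x_1^*$. The norm of $L^p(\mathbb P)$ is $\|\cdot\|_p$. Let $B$ be a Brownian motion in $\mathbb R^d$ and consider
$$
X_t=x_0+\int_0^t b(s,X)\,ds+\int_0^t\sigma(s,X)\,dB_s,\qquad
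Y_t=g(X)+\int_t^1 f(s,X,Y_s,Z_s)\,ds-\int_t^1Z_s\cdot dB_s, \tag{1}
$$
with $X_t\in\mathbb R^{d'}$ and $Y_t\in\mathbb R$.

**Assumption (A).** We have $|x_0|,|g(0)|\le L$, and $g$ is $L$-Lipschitz for $|\cdot|_\infty$. Each $\varphi\in\{b,\sigma,f\}$ satisfies $|\varphi(0,0,0)|\le L$ and
$$
|\varphi(t,x,v)-\varphi(s,x',v')|\le L\Big(|x_{\cdot\wedge t}-x'_{\cdot\wedge s}|_\infty+|v-v'|+|t-s|^{1/2}(1+x_t^*+|v|)\Big). \tag{2}
$$
Here $v=(y,z)$, and this variable is absent for $b$ and $\sigma$.

Let $\xi,\xi_0,\xi_1,\dots$ be i.i.d. centred vectors in $\mathbb R^d$ with identity covariance. We speak of *coin tossing* if $\xi$ is uniform on $\{-1,1\}^d$. Put $h=1/n$, $t_k=kh$ and $\Delta_k=\sqrt h\,\xi_k$. The random walk scheme starts from $X^n_0=x_0$ and is
$$
X^n_{t_{k+1}}=X^n_{t_k}+h\,b(t_k,X^n)+\sigma(t_k,X^n)\Delta_k,
$$
with linear interpolation. Its backward part is $Y^n_n=g(X^n)$ and
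$$
Z^n_k=h^{-1}\mathbb E_k[Y^n_{k+1}\Delta_k],\qquad Y^n_k=\mathbb E_k[Y^n_{k+1}]+h f(t_k,X^n,Y^n_k,Z^n_k), \tag{3}
$$
where $\mathbb E_k=\mathbb E[\,\cdot\mid\xi_0,\dots,\xi_{k-1}]$.

### 1.2 Previous results

Komlós, Major and Tusnády (KMT) [12] proved that the walk itself can be coupled with $B$ at uniform distance $O(n^{-1/2}\log n)$. Their coupling anticipates the future, so it cannot be combined directly with Itô calculus or with stopping times. The Skorokhod embedding can, but it gives only $n^{-1/4}$.

*Backward equations.* Briand, Delyon and Mémin [3] proved that (3) converges, without a rate. Geiss, Labart and Luoto [9] obtained the rate $n^{-(1/4\wedge\alpha/2)}$ for one-dimensional, uniformly elliptic, Markovian equations with smooth coefficients and $g\in C^{2,\alpha}$.

For $X=B$, $d=1$ and a Lipschitz terminal value $g(B_1)$, Briand, Geiss, Geiss and Labart [4] obtained $n^{-1/2}$ for the time marginals. They wrote that a rate for general path-dependent terminal conditions "seems to be hopeless". Djehiche, Geiss, Geiss, Labart and Nykänen [7] reached the KMT rate pathwise, up to logarithms, again for $X=B$, $d=1$ and Markovian data, allowing mean-field terms. They record three open problems: path-dependent terminal conditions, a counterpart of the KMT estimate for SDEs, and higher dimensions.

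*Forward equations.* Ankirchner, Kruse and Urusov [2] obtained every pathwise exponent below $1/4$ for coin-tossing approximations of one-dimensional diffusions. For multidimensional Lipschitz equations and bounded steps, Kifer [11] obtained $n^{-1/(400d)}$. Other work concerns different settings. Davie [6] and Clément and Gloter [5] apply KMT constructions to schemes with Gaussian increments. Konakov, Kucher and Mammen [13] couple chains and diffusions by the parametrix method for transition densities.

*Stopping.* For path-dependent Lipschitz payoffs, Kifer [10] proved the rate $n^{-1/4}(\log n)^{3/4}$ for binomial approximations of American and game options in the Black–Scholes model. For multidimensional diffusions he obtained every exponent below $1/(400d)$ [11].

### 1.3 Results

For $n\ge3$ define
$$
\varepsilon_n=\frac{\log n}{\sqrt n}\ \text{ for coin tossing},\qquad
\varepsilon_n=\inf_{\kappa\ge1}\Big\{\frac{\kappa\log^2n}{\sqrt n}+\|\xi\mathbf 1_{|\xi|>\kappa}\|_2\Big\}\ \text{ otherwise}.
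$$
In every case $\varepsilon_n\to0$. It is $O(n^{-1/2}\log^2n)$ for bounded steps, $O(n^{-1/2}\log^3n)$ under an exponential moment, and $O(n^{1/q-1/2}\log^2n)$ under a $q$-th moment.

**Theorem 1.** For every $n\geq 3$ and every step law there is a coupling of $(\xi_k)_{k<n}$ with $B$, not depending on the equation, with the following property. If (A) holds and $n\ge n_0(L)$, then
$$
\big\||X-X^n|_\infty\big\|_2+\Big\|\sup_{t\le1}|Y_t-Y^n_{\lfloor nt\rfloor}|\Big\|_2+\Big(\mathbb E\int_0^1|Z_t-Z^n_{\lfloor nt\rfloor}|^2dt\Big)^{1/2}\le C\varepsilon_n. \tag{4}
$$
The constant $C$ depends only on $L,d,d'$.

For Lipschitz data without mean-field terms, this answers the three questions recorded in [7].

Next let $\underline\psi\le\overline\psi$ be real functionals satisfying the same conditions as $b$. Put
$$
\Psi(s,t,x)=\underline\psi(t,x)\mathbf 1_{t\le s}+\overline\psi(s,x)\mathbf 1_{s<t},\qquad V=\inf_\varsigma\sup_\tau\mathbb E\,\Psi(\varsigma,\tau,X),
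$$
where $\varsigma,\tau$ are Brownian stopping times in $[0,1]$. Define $V^n$ in the same way, using $X^n$ and the grid-valued stopping times of the walk. We also allow $\overline\psi\equiv+\infty$, which is optimal stopping.

**Theorem 2.** Under these assumptions, $|V-V^n|\le C\varepsilon_n$.

In Kifer's two binomial models [10], the stock price is within $O(n^{-1/2})$ of an Euler scheme with two-point steps. Theorem 2 therefore gives $n^{-1/2}\log n$ for his symmetric model and $n^{-1/2}\log^2n$ for the Cox–Ross–Rubinstein model.

**Theorem 3 (optimality).** Let $d=1$, $X=B$, and let $\xi$ be bounded. There is $c>0$ such that the following hold for large $n$.

1. Every coupling satisfies $\mathbb E\max_k|X_{t_k}-X^n_{t_k}|\ge c\,n^{-1/2}\log n$.
2. For $f=0$ and some $1$-Lipschitz $g=g_n$, we have $Y_0-Y_0^n\ge c\,n^{-1/2}\log n$.
3. For some optimal stopping problem with $L=1$, we have $V-V^n\ge c\,n^{-1/2}\log n$.

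So $n^{-1/2}\log n$ is the exact worst-case order for coin tossing. For other laws we do not claim that the power of the logarithm is optimal.

**Corollary 4.** Replace the Lipschitz condition on $g$ by
$$|g(x)-g(x')|\le L(1+|x|_\infty+|x'|_\infty)^p|x-x'|_\infty^\alpha,\qquad 0<\alpha\le1.$$
If $p=0$, the left side of (4) is $O(\varepsilon_n^\alpha)$. If $p>0$ and $b,\sigma,\xi$ are bounded, it is $O(\varepsilon_n^\alpha\log^{p/2}n)$.

With $\alpha=1$ this covers the polynomially growing terminal functions of [9]. We measure $Z$ in the usual integrated norm, whereas [4, 9] estimate it at fixed times.

### 1.4 The idea

We run the dyadic KMT construction in real time. At each grid time $t$ we hold a Brownian path $B^{(t)}$ on $[0,t]$, built only from the past of the walk and independent randomness. Whenever a dyadic interval is completed, the path on that interval is revised.

Any adapted Wiener functional evaluated on $B^{(t)}$ is then adapted to the enlarged filtration of the walk. A revision preserves Wiener measure, so it changes *every* integrable functional by a conditionally centred amount. The revisions at one dyadic level are therefore martingale differences. On average each of the $\log_2 n$ levels costs $O(\sqrt h)$.

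Throughout, $C$ depends only on $L,d,d'$. If $\varepsilon_n$ is bounded below, the upper bounds follow for any coupling from standard a priori estimates. We therefore assume that $\varepsilon_n$ is small, and hence that $n$ is large.

## 2. The coupling

### 2.1 Bounded steps

For coin tossing put $\bar\xi=\xi$ and $\kappa=1$. Otherwise choose $\kappa$ attaining the infimum in $\varepsilon_n$ up to a factor $2$. Let $\xi^\circ$ be $\xi\mathbf 1_{|\xi|\le\kappa}$ minus its mean, and let $\Sigma$ be its covariance. Then $\|\xi-\xi^\circ\|_2\le2\varepsilon_n$, so $|\Sigma^{1/2}-\mathrm{Id}|_{\rm op}\le2\varepsilon_n\le\frac12$. The vector $\bar\xi=\Sigma^{-1/2}\xi^\circ$ is centred with identity covariance, and $|\bar\xi|\le4\kappa$. In both cases
$$
\|\xi-\bar\xi\|_2\le C\varepsilon_n. \tag{5}
$$

### 2.2 One block

For $m=2^j\le n$, let $S$ be the sum of $m$ independent copies of $\sqrt h\,\bar\xi$. If $j\ge1$, let $S^-$ and $S^+$ be the sums of the first and second halves.

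**Lemma 5.** There are numbers $\lambda_j\ge\kappa\sqrt h$ with $\sum_{2^j\le n}\lambda_j\le C\varepsilon_n$ such that:

(a) $S$ can be coupled with $G\sim N(0,mh\,\mathrm{Id})$ so that $\mathbb P(|S-G|>\lambda_j)\le Cn^{-2}$;

(b) for $j\ge1$, $(S^-,S^+)$ can be coupled with $N\sim N(0,mh\,\mathrm{Id})$ so that $N$ is independent of $S$ and $\mathbb P(|S^--S^+-N|>\lambda_j)\le Cn^{-2}$.

*Proof.* We drop the factor $\sqrt h$ and disregard events of probability $O(n^{-2})$.

**Coin tossing.** This is a quantile estimate of the kind used in [12]. By treating coordinates separately we may take $d=1$. Let $C_0$ be a large constant. For $m\le C_0\log n$, take $G,N$ independent of the steps; the errors are at most $C\sqrt{m\log n}$. For $m>C_0\log n$ we shall achieve the error $C(1+m^{-1/2}\log^{3/2}n)$. These bounds sum over dyadic $m\le n$ to $O(\log n)$.

First consider a symmetric variable $\chi$ on $\mathbb Z$ or $\mathbb Z+\frac12$, with mass function $p$. Suppose that, for some $v>0$ and $\delta\le\frac12$,
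$$
(1-\delta)\frac yv\le\log\frac{p(y-\frac12)}{p(y+\frac12)}\le(1+\delta)\frac yv \tag{6}
$$
for all $y>0$ with $y+\frac12$ in the lattice. We claim that $\chi$ can be coupled with a standard normal $\mathcal N$ so that
$$
|\chi-\sqrt v\,\mathcal N|\le2+\delta\sqrt v\,|\mathcal N|. \tag{7}
$$
Let $\pi$ and $q_s$ be the mass functions of $\lfloor|\chi|\rfloor$ and $\lfloor s|\mathcal N|\rfloor$. For $k\ge1$,
$$
\frac{\pi(k+1)}{\pi(k)}\le e^{-(1-\delta)(k+1/2)/v},\quad
\frac{\pi(k)}{\pi(k-1)}\ge e^{-(1+\delta)k/v},\quad
\frac{q_s(k+1)}{q_s(k)}\le e^{-(k+1/2)/s^2}\le\frac{q_s(k)}{q_s(k-1)}.
$$
With $s_\pm^2=v/(1\mp\delta)$, the ratios $q_{s_+}(k-1)/\pi(k)$ and $\pi(k-1)/q_{s_-}(k)$ are thus nondecreasing in $k\geq0$. A monotone likelihood ratio implies stochastic order. The quantile coupling of $|\chi|$ and $|\mathcal N|$ therefore gives $s_-|\mathcal N|-2\le|\chi|\le s_+|\mathcal N|+2$. Giving $\chi$ the sign of $\mathcal N$ proves (7).

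Put $R=4\sqrt{m\log n}$. For (a), take $\chi=S/2$ and $v=m/4$. The logarithm in (6) equals $2\operatorname{artanh}\frac{2y}{m+1}$.

For (b), condition on $S$. If $|S|>R$, take $N$ independent of the steps. Otherwise put $a_\pm=(m\pm S)/2$, $\chi=(S^--S^+)/4$ and $v=m/16$. Then $p(x)\propto\binom{a_+}{a_+/2+x}\binom{a_-}{a_-/2-x}$, and the logarithm in (6) equals
$$
2\operatorname{artanh}\frac{2y}{a_++1}+2\operatorname{artanh}\frac{2y}{a_-+1},\qquad\text{where}\quad\frac1{a_++1}+\frac1{a_-+1}=\frac{4(m+2)}{(m+2)^2-S^2}.
$$

In both cases (6) holds for $y\le R$, with $\delta=C\log n/m\le\frac12$. Define $\tilde\chi$ by keeping these log-ratios for $y\le R$ and setting them equal to $y/v$ for $y>R$. Then (7) applies to $\tilde\chi$. The laws of $\chi$ and $\tilde\chi$ are proportional on $[-R,R]$. Both give mass $O(n^{-2})$ to its complement, by Hoeffding's inequality and by (7) respectively. Their total variation distance is therefore $O(n^{-2})$, and (7) gives the required error. In (b) the conditional law of $N$ does not depend on $S$, so $N$ is independent of $S$.

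**Other laws.** We use Zaitsev's theorem [16], combined with the Strassen–Dudley theorem. It says that, for each $\lambda>0$, a sum of independent centred vectors bounded by $\kappa$ can be coupled with a centred Gaussian vector of the same covariance so that their distance exceeds $\lambda$ with probability at most $C_de^{-\lambda/(C_d\kappa)}$. This gives (a) with error $C\kappa\log n$.

For (b), generate the steps from i.i.d. copies $\xi'_1,\dots,\xi'_m$ of $\bar\xi$ by swapping $\xi'_i$ and $\xi'_{i+m/2}$ according to independent fair signs $\epsilon_i$. Then $S$ is a function of $\xi'$, and
$$S^--S^+=\sum_{i\le m/2}\epsilon_ia_i,\qquad a_i=\xi'_i-\xi'_{i+m/2}.$$
Put $Q=\sum a_ia_i^{\mathsf T}$. Given $\xi'$, couple this sum with $Q^{1/2}\mathcal N$ within distance $C\kappa\log n$, where $\mathcal N$ is conditionally standard normal. The coupling can be chosen measurably in $\xi'$ (see [15, Cor. 5.22]). Then $\mathcal N$ is independent of $S$.

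We have $\mathbb EQ=m\,\mathrm{Id}$, $|a_i|\le8\kappa$ and $\mathbb E|a_i|^4\le C\kappa^2$. Bernstein's inequality gives $|Q-m\,\mathrm{Id}|\le C(\kappa\sqrt{m\log n}+\kappa^2\log n)$. Each eigenvalue $q$ of $Q$ then satisfies
$$|\sqrt q-\sqrt m|\le\min\big(|q-m|/\sqrt m,\ |q-m|^{1/2}\big)\le C\kappa\sqrt{\log n}.$$
So $N=\sqrt m\,\mathcal N$ has error at most $C\kappa\log n$. Summing over the levels completes the proof. ∎

### 2.3 The construction

Let $\mathcal I_j$ be the set of intervals $I=[l_I,r_I]=[i2^jh,(i+1)2^jh]$ contained in $[0,1]$. We call these intervals dyadic. The intervals $J_k=[t_k,t_{k+1}]$ of level $0$ are the *leaves*. Every other $I$ has a left half $I^-$ and a right half $I^+$. Put $S_I=\sum_{J_k\subset I}\sqrt h\,\bar\xi_k$.

Attach to each leaf $J$ a Brownian bridge $\beta^J$ on $J$, and to each dyadic $I$ two uniform variables $U_I,U'_I$. These are all independent of each other and of the steps. Realise Lemma 5 by taking $G_I$ to be a function of $(S_I,U_I)$, and $N_I$ a function of $(S_{I^-},S_{I^+},U_I')$. Extend bridges by zero and define
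$$
\beta^I=\beta^{I^-}+\beta^{I^+}+\tfrac12N_I\Lambda_I\quad(I\text{ not a leaf}),\qquad W^I_t=\beta^I_t+\frac{t-l_I}{|I|}G_I\quad(t\in I),
$$
where $\Lambda_I$ is the tent function of height one on $I$.

By induction, $\beta^I$ is a Brownian bridge independent of $S_I$. Indeed, $(\beta^{I^-},\beta^{I^+})$ is independent of $(S_{I^-},S_{I^+},N_I)$, and $N_I$ is independent of $S_I$. Hence $W^I$ is a Brownian motion on $I$.

For a grid time $t$, let $\mathcal G_t$ be generated by the steps up to time $t$ and the variables attached to dyadic subintervals of $[0,t]$. Let $B^{(t)}$ be the concatenation of the $W^I$ over the maximal dyadic subintervals of $[0,t]$. It is a $\mathcal G_t$-measurable Brownian motion on $[0,t]$. **The coupling of Theorem 1 is $B=B^{(1)}$.**

Put $K_I=S_I-G_I$ and $K_I'=S_{I^-}-S_{I^+}-N_I$, and define
$$
\rho_I=|K_I|+\sup_{t\in I}|W^I_t|\ \text{ for leaves},\qquad\rho_I=|K_I|+|K'_I|+|K_{I^-}|+|K_{I^+}|\ \text{ otherwise}.
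$$
The variables $W^I,K_I,\rho_I$ are independent of $\mathcal G_{l_I}$. Also $\mathbb EK_I=0$ and $\|\rho_I\|_4\le C\kappa|I|^{1/2}$.

Replace $\lambda_j$ by $2\lambda_j+2\lambda_{j-1}$ for $j\geq1$, and $\lambda_0$ by $\lambda_0+C\sqrt{h\log n}$. We still have $\sum_j\lambda_j\le C\varepsilon_n$. By Lemma 5 and Cauchy–Schwarz, for $I\in\mathcal I_j$,
$$
\mathbb P(\rho_I>\lambda_j)\le Cn^{-2},\qquad\mathbb E[\rho_I^2;\rho_I>\lambda_j]\le C|I|\lambda_j^2,\qquad\mathbb E\rho_I^2\le C\lambda_j^2. \tag{8}
$$

### 2.4 Revisions

Write $\oplus$ for concatenation and put $\omega^I=B^{(l_I)}\oplus W^I$, a Brownian motion on $[0,r_I]$. If $I$ is not a leaf, then
$$\omega^{I^+}=B^{(l_I)}\oplus W^{I^-}\oplus W^{I^+},$$
and $\omega^{I^-}$ is a restriction of this path.

The difference $\omega^I-\omega^{I^+}$ vanishes before $l_I$. It is linear on each half $I^\mp$, with increment $K_{I^\mp}-\frac12(K_I\pm K'_I)$. The difference and its two increments are therefore bounded by $\rho_I$.

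Let $(\mathcal F_t)$ be the filtration of Wiener space. An $\mathcal F_t$-measurable functional $F$ can be evaluated almost surely on any Brownian motion defined up to time $t$. We write $F$ also for $F(B)$. If $I$ is not a leaf and $F$ is $\mathcal F_{r_I}$-measurable, set
$$
\delta_IF=F(\omega^I)-F(\omega^{I^+}).
$$
This variable is $\mathcal G_{r_I}$-measurable. Given $\mathcal G_{l_I}$, the two paths have the same law. Hence, for integrable $F$,
$$
\mathbb E[\delta_IF\mid\mathcal G_{l_I}]=0. \tag{9}
$$
For $\mathcal F_{t_{k+1}}$-measurable $F$, telescoping along the dyadic intervals containing $J_k$ gives
$$
F(B)=F(\omega^{J_k})+\sum_{I\supsetneq J_k}\delta_IF, \tag{10}
$$
$$
F(B^{(t_{k+1})})=F(\omega^{J_k})+\sum_{I\supsetneq J_k,\ r_I=t_{k+1}}\delta_IF. \tag{11}
$$

We next bound a revision by the Malliavin derivative $D$. Only regularity under Wiener measure is needed, which is what permits degenerate equations. The estimate is in the spirit of the Lusin–Lipschitz inequalities of [1], but has an elementary proof.

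**Lemma 6.** Let $I\in\mathcal I_j$ with $j\ge1$. Let $F$ be a finite vector of $\mathcal F_{r_I}$-measurable elements of $\mathbb D^{1,2}\cap L^4$, and let $|\cdot|$ be the maximum norm. Then, with $C$ independent of the length of $F$,
$$
\mathbb E|\delta_IF|^2\le C\lambda_j^2\Big(\frac1{|I|}\int_I\mathbb E|D_\theta F|^2d\theta+\|F\|_4^2\Big).
$$
The components of $F$ may also include terms $a\cdot(B_t-B_{l_I})$ with $a\in L^4(\mathcal F_{l_I})$ and $t\in I$. The derivative of such a term at $\theta\in I$ is understood as $a\mathbf 1_{\theta\le t}$.

*Proof.* Write $\lambda=\lambda_j$. By (8), the event $\{\rho_I>\lambda\}$ contributes at most $Cn^{-1}\|F\|_4^2\le C\lambda^2\|F\|_4^2$. We bound the contribution of $\{\rho_I\le\lambda\}$ by the derivative term. For this we may assume that $F$ is smooth and cylindrical, by density. For the additional terms, approximate $a$ in $L^2$ by smooth $\mathcal F_{l_I}$-measurable variables.

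A Brownian path on $[0,r_I]$ splits into two independent parts. The first, $\Xi$, consists of the path up to $l_I$ and the bridges over $I^\pm$. The second, $\zeta\in\mathbb R^{2d}$, consists of the increments over $I^\pm$, and has a product Gaussian law $\gamma$. Write $F=\phi(\Xi,\zeta)$. The partial derivatives $\partial_i\phi$ in $\zeta$ are the averages of the components of $D_\theta F$ over $I^\pm$.

The paths $\omega^{I^+}$ and $\omega^I$ share $\Xi=(B^{(l_I)},\beta^{I^-},\beta^{I^+})$. Their increments
$$\zeta=(G_{I^-},G_{I^+}),\qquad\zeta'=\tfrac12(G_I+N_I,\ G_I-N_I)$$
each have law $\gamma$, and $(\zeta,\zeta',\rho_I)$ is independent of $\Xi$. It therefore suffices to prove, for fixed $\Xi$ and any coupling of $\gamma$ with itself,
$$
\mathbb E\big[|\phi(\zeta)-\phi(\zeta')|^2;\ |\zeta-\zeta'|\le\lambda\big]\le C\lambda^2\sum_i\int|\partial_i\phi|^2d\gamma. \tag{12}
$$

Let $\mu$ be a probability with a unimodal density $p$ on an interval of length $3\lambda$. Unimodality gives $\mu(-\infty,z)\,\mu(z,\infty)\le3\lambda p(z)$. By Cauchy–Schwarz and Fubini, every smooth $u$ with values in a normed space satisfies
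$$\iint|u(x)-u(y)|^2\mu(dx)\mu(dy)\le2(3\lambda)^2\int|u'|^2d\mu.$$

Tile $\mathbb R^{2d}$ by cubes $Q$ of side $\lambda$. Let $Q^*$ be the concentric cube of side $3\lambda$, and let $c_Q$ be the $\gamma$-average of $\phi$ over $Q^*$. Changing one coordinate at a time in the last inequality yields
$$\int_{Q^*}|\phi-c_Q|^2d\gamma\le C\lambda^2\sum_i\int_{Q^*}|\partial_i\phi|^2d\gamma.$$
If $\zeta\in Q$ and $|\zeta-\zeta'|\le\lambda$, both points lie in $Q^*$. So the left side of (12) is at most $4\sum_Q\int_{Q^*}|\phi-c_Q|^2d\gamma$. Almost every point lies in $3^{2d}$ of the cubes $Q^*$, and (12) follows. ∎

## 3. Stochastic integrals

Call an adapted $\mathbb R^d$-valued process $H\in L^2([0,1];\mathbb D^{1,2})$ on Wiener space **regular with constant $A$** if $H$ and $DH$ have versions such that $\sup_t\|H_t\|_4\le A$ and, for every partition $(s_i)$ of $[0,1]$,
$$
\sum_i\mathbb E\Big[|H_{s_{i+1}}-H_{s_i}|^2+\int_{s_i}^{s_{i+1}}|D_{s_i}H_t|^2dt\Big]\le A^2. \tag{13}
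$$

**Proposition 7.** Let $H$ be regular with constant $A$, and let $M=\int_0^\cdot H\cdot dB$. Define the $\mathcal G_{t_k}$-measurable variables $\tilde H_k=H_{t_k}(B^{(t_k)})$, and put $\tilde A=A+\|\max_k|\tilde H_k|\|_2$. Then

(i) $\displaystyle\mathbb E\int_0^1|H_t-\tilde H_{\lfloor nt\rfloor}|^2dt\le CA^2\varepsilon_n^2$;

(ii) $\displaystyle\sum_{j\ge1}\Big\|\max_{I\in\mathcal I_j}\sup_{t\le r_I}|\delta_IM_t|\Big\|_2\le C\tilde A\varepsilon_n$;

(iii) $\displaystyle\Big\|\sup_{t\le1}\Big|M_t-\sum_{k<\lfloor nt\rfloor}\tilde H_k\cdot\Delta_k\Big|\Big\|_2\le C\tilde A\varepsilon_n$.

*Proof.* Apply (13) to the partition formed by the points $l_I$, $l_I+u|I|$ and $r_I$ for $I\in\mathcal I_j$, and integrate over $u\in(0,1)$. This gives, for each $j$,
$$
\sum_{I\in\mathcal I_j}\frac1{|I|}\int_I\mathbb E\Big[|H_\theta-H_{l_I}|^2+\int_\theta^{r_I}|D_\theta H_t|^2dt\Big]d\theta\le A^2. \tag{14}
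$$

**(i)** For $t\in J_k$, formula (10) gives
$$H_t-\tilde H_k=(H_t-H_{t_k})(\omega^{J_k})+\sum_{I\supsetneq J_k}\delta_IH_t.$$
By (14), the first term has norm at most $A\sqrt h$ in $L^2(dt\otimes d\mathbb P)$. Since $D_\theta H_t=0$ for $\theta>t$, Lemma 6 and (14) give
$$\sum_{I\in\mathcal I_j}\int_I\mathbb E|\delta_IH_t|^2dt\le CA^2\lambda_j^2.$$
The triangle inequality over the levels proves (i).

**(ii)** For $t\in I$, consider the Wiener functional $F_{I,t}=\int_{l_I}^t(H_s-H_{l_I})\cdot dB_s$. Put $R_{I,t}=F_{I,t}(\omega^I)$ if $I$ is a leaf, and $R_{I,t}=\delta_IF_{I,t}$ otherwise. Let $R_I^*=\sup_{t\in I}|R_{I,t}|$. We claim that
$$
\sum_{I\in\mathcal I_j}\mathbb E(R_I^*)^2\le CA^2\lambda_j^2. \tag{15}
$$
For $j=0$ this follows from Doob's inequality and (14). For $j\ge1$ and almost every $\theta\in I$,
$$D_\theta F_{I,t}=\mathbf 1_{\theta\le t}\Big(H_\theta-H_{l_I}+\int_\theta^tD_\theta H_s\,dB_s\Big).$$
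Also $\|\sup_t|F_{I,t}|\|_4^2\le CA^2|I|$, by the Burkholder–Davis–Gundy inequality. Apply Lemma 6 to $(F_{I,t})_t$ with $t$ in a finite set, use Doob's inequality and (14), and let the finite set increase to a dense one. This proves (15).

Write $H_I=H_{l_I}(B^{(l_I)})$. It is one of the $\tilde H_k$, and it is independent of $\rho_I$. By (8),
$$
\mathbb E\max_{I\in\mathcal I_j}|H_I|^2\rho_I^2\le\tilde A^2\lambda_j^2+\sum_{I\in\mathcal I_j}A^2\,\mathbb E[\rho_I^2;\rho_I>\lambda_j]\le C\tilde A^2\lambda_j^2.
$$
Together with (15), this shows that
$$
T:=\sum_{j\ge0}\max_{I\in\mathcal I_j}\big(|H_I|\rho_I+R_I^*\big)\quad\text{satisfies}\quad\|T\|_2\le C\tilde A\varepsilon_n. \tag{16}
$$
Now $\delta_IM_t=0$ for $t\le l_I$, and $\delta_IM_t=H_I\cdot(\omega^I_t-\omega^{I^+}_t)+R_{I,t}$ for $t\in I$. This proves (ii).

**(iii)** Put $\tilde M_k=M_{t_k}(B^{(t_k)})$. For $t\in J_k$ we have $M_t(\omega^{J_k})-\tilde M_k=H_{J_k}\cdot W_t^{J_k}+R_{J_k,t}$. So (10) gives $|M_t-\tilde M_k|\le T$. It remains to compare $\tilde M_k$ with the discrete integral.

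By (11),
$$
\tilde M_k=\sum_{i<k}H_{J_i}\cdot G_{J_i}+\sum_{\substack{I\subset[0,t_k]\\ \text{not a leaf}}}H_I\cdot(G_I-G_{I^-}-G_{I^+})+\sum_{I\subset[0,t_k]}R_{I,r_I}.
$$
Substitute $G_I=S_I-K_I$, and use $S_I=S_{I^-}+S_{I^+}$ and $H_{I^-}=H_I$. Collecting the coefficient of each $K_I$ gives
$$
\tilde M_k-\sum_{i<k}\tilde H_i\cdot S_{J_i}
=\sum_{I\subset[0,t_k]}R_{I,r_I}+\sum_{\substack{I\subset[0,t_k]\\ \text{not a leaf}}}(H_I-H_{I^+})\cdot K_{I^+}-\sum_{\substack{I\text{ maximal}\\ \text{in }[0,t_k]}}H_I\cdot K_I. \tag{17}
$$

The last sum has at most one term per level, so it is bounded by $T$. We treat the other two sums one level at a time.

By (9), and directly for leaves, the variables $R_{I,r_I}$ with $I\in\mathcal I_j$ are martingale differences for $(\mathcal G_{r_I})$. Their variances are summed in (15).

The variables $(H_I-H_{I^+})\cdot K_{I^+}$ with $I\in\mathcal I_j$ are also martingale differences. Indeed, the first factor is $\mathcal G_{l_{I^+}}$-measurable, while the second is centred and independent of $\mathcal G_{l_{I^+}}$. Moreover,
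$$H_I-H_{I^+}=(H_{l_I}-H_{l_{I^+}})(\omega^{I^+})$$
is an increment of $H$ along a single Brownian path. By (13) and (8), the variances sum to at most $CA^2\lambda_{j-1}^2$.

Doob's inequality at each level now shows that the maximum over $k$ of the absolute value of (17) has $L^2$ norm at most $C\tilde A\varepsilon_n$. Finally, $\sum_i\tilde H_i\cdot(\Delta_i-S_{J_i})$ is a $\mathcal G$-martingale. By (5), its maximum has $L^2$ norm at most $CA\varepsilon_n$. ∎

## 4. The integrands of a Lipschitz equation are regular

Call the data *smooth* if each of $b,\sigma,f$ has the form $\Phi(t,x_{u_0\wedge t},\dots,x_{u_\nu\wedge t},v)$, where $\Phi$ has bounded derivatives of every positive order in the variables other than $t$, and if $g$ has the same form with $t=1$.

It suffices to prove Theorem 1 for smooth data. To see this, put $u_i=i/\nu$, and let $\pi(\mathbf x)$ be the polygon with values $\mathbf x$ at these nodes. Let $\Phi(t,\cdot)$ be the convolution of
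$$(\mathbf x,v)\mapsto\varphi\big((t+1/\nu)\wedge1,\pi(\mathbf x),v\big)$$
with a mollifier of radius $1/\nu$, and treat $g$ likewise. The polygon built from $x_{\cdot\wedge t}$ is constant after time $t+1/\nu$, and the polygons added by the mollifier are $2$-Lipschitz in time. Hence the new data satisfy (A) with constant $5L$, and they converge pointwise as $\nu\to\infty$. For fixed $n$, the continuous and discrete solutions converge in the norms of (4), by standard stability estimates and dominated convergence.

**Proposition 8.** For smooth data satisfying (A), the process $Z$ and the rows of $\sigma(t,X)$ are regular with constant $C$. Moreover, $|Z_t|\le C(1+X_t^*)$ almost surely for each $t$.

For Markovian $X$, the bound on the first term of (13) for $Z$ is essentially Zhang's $L^2$-regularity theorem [17]. We also need the second term, and we allow path-dependent $b$ and $\sigma$.

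*Proof.* Write $\sigma_t=\sigma(t,X)$. The standard estimates $\||X|_\infty\|_p\le C_p$, $\mathbb E|\sigma_t-\sigma_s|^2\le C|t-s|$ and $\mathbb E|D_\theta X|_\infty^2\le C$ show that its rows are regular. Here the Malliavin differentiability of $X$ follows from [14, Thm. 2.2.1], applied to the finite-dimensional process $(X_{u_i\wedge t})_i$.

*The linearised equation.* Let $b'_s,\sigma'_s,f'_s,g'$ be the derivatives in the path variable along the solution. They act on finitely many values of a path and have norm at most $L$ for the supremum norm. Let $f_y,f_z$ be the other derivatives of $f$ along the solution. For an adapted càdlàg process $\eta$ with $|\eta|_\infty\in L^2$, let $(\dot X^\eta,\dot Y^\eta,\dot Z^\eta)$ solve
$$
\dot X_t=\eta_t+\int_0^tb'_s[\dot X]\,ds+\int_0^t\sigma'_s[\dot X]\,dB_s,
$$
$$
\dot Y_t=g'[\dot X]+\int_t^1\big(f'_s[\dot X]+f_y\dot Y_s+f_z\cdot\dot Z_s\big)ds-\int_t^1\dot Z_s\cdot dB_s.
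$$
The solution is linear in $\eta$, and the standard estimates give
$$
\mathbb E\Big[|\dot Y^\eta|_\infty^2+\int_0^1|\dot Z^\eta_t|^2dt\Big]\le C\,\mathbb E|\eta|_\infty^2. \tag{18}
$$

Let $d\Gamma=\Gamma(f_y\,dt+f_z\cdot dB)$ with $\Gamma_0=1$. Both $\sup\Gamma$ and $\sup\Gamma^{-1}$ have all moments bounded in terms of $L$. If $\eta$ vanishes on $[0,s)$, uniqueness gives two facts.

* Multiplying $\eta$ by an $\mathcal F_s$-measurable scalar multiplies the solution on $[s,1]$ by that scalar, provided the product has a square-integrable supremum.
* On $[0,s]$ the backward equation has no source term, so $\Gamma\dot Y^\eta$ is a martingale there.

Fix a coordinate vector $e\in\mathbb R^{d'}$. Write $(\dot Y^\theta,\dot Z^\theta)$ for the solution with $\eta=e\mathbf 1_{[\theta,1]}$, and put $P_\theta=\dot Y^\theta_\theta$. Applying (18) to $\mathbf 1_E\,e\mathbf 1_{[\theta,1]}$ for all $E\in\mathcal F_\theta$ gives $|P_\theta|\le C$. The martingale property then gives $|\dot Y^\theta_t|\le C$ for $t\le\theta$.

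By [8, Prop. 5.3], $(Y,Z)$ is Malliavin differentiable, $(D_\theta Y,D_\theta Z)$ solves the linearised backward equation on $[\theta,1]$, and $D_tY_t$ is a version of $Z_t$. Restoring the index $e$, and writing $\sigma^e$ for the corresponding row of $\sigma$, we may therefore take
$$
Z_t=\sum_eP^e_t\sigma^e_t,\qquad D_\theta Z_t=\sum_e\sigma^e_\theta\otimes\dot Z^{\theta,e}_t\quad(\theta\le t).
$$
This proves the bound on $|Z_t|$.

Fix a partition $(s_i)$ and put $w_i=1+X^*_{s_i}$. Since $P$ is bounded and $|\sigma_{s_i}|\le Cw_i$, it remains to prove
$$
\sum_i\mathbb E\,w_i^2\Big[|P_{s_{i+1}}-P_{s_i}|^2+\int_{s_i}^{s_{i+1}}|\dot Z_t^{s_i}|^2dt\Big]\le C. \tag{19}
$$
Let $\eta_i=e\mathbf 1_{[s_i,s_{i+1})}$ and $Q_i=\dot Y^{\eta_i}_{s_i}=P_{s_i}-\dot Y^{s_{i+1}}_{s_i}$. Then $|Q_i|\le C$. We use the disjoint supports of the $\eta_i$ twice.

*Random signs.* Apply (18) to $\eta=\sum_i\pm w_i\eta_i$, whose supremum is at most $1+|X|_\infty$. Averaging over all choices of signs gives
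$$
\sum_i\mathbb E\,w_i^2\int_{s_i}^1|\dot Z_t^{s_i}-\dot Z_t^{s_{i+1}}|^2dt\le C. \tag{20}
$$

*Adapted signs.* Take $\eta=\sum_iw_i^2\,\Gamma_{s_i}^{-1}\operatorname{sgn}(Q_i)\,\eta_i$. The two facts above and (18) give
$$
\sum_i\mathbb E\,w_i^2|Q_i|=\dot Y^\eta_0\le C. \tag{21}
$$

*Conclusion.* On $[s_i,s_{i+1}]$, the process $\dot Y^{s_{i+1}}$ is bounded, has no source term, and runs from $P_{s_i}-Q_i$ to $P_{s_{i+1}}$. Itô's formula for its square and Young's inequality give
$$
\tfrac12\,\mathbb E\Big[\int_{s_i}^{s_{i+1}}|\dot Z_t^{s_{i+1}}|^2dt\,\Big|\,\mathcal F_{s_i}\Big]\le\mathbb E[P_{s_{i+1}}^2\mid\mathcal F_{s_i}]-P_{s_i}^2+C|Q_i|+C(s_{i+1}-s_i).
$$
Multiply by $w_i^2$, take expectations and sum. Since $w_i\le w_{i+1}$, the terms in $P^2$ are bounded by a telescoping sum. With (21) we obtain
$$
\sum_i\mathbb E\,w_i^2\int_{s_i}^{s_{i+1}}|\dot Z_t^{s_{i+1}}|^2dt\le C. \tag{22}
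$$
Estimates (20) and (22) bound the integral in (19). Finally, $P_{s_{i+1}}-P_{s_i}$ is the increment of $\dot Y^{s_{i+1}}$ over $[s_i,s_{i+1}]$ minus $Q_i$. Its contribution to (19) is bounded using the backward equation, (22), (21) and $Q_i^2\le C|Q_i|$. ∎

## 5. Proof of Theorem 1

We may assume that the data are smooth. We apply Proposition 7 to $Z$ and, row by row, to $H_t=\sigma(t,X)$ and $M=\int H\,dB$.

**Step 1: the constant $\tilde A$.** Define
$$\Theta=\sum_{j\ge1}\max_{I\in\mathcal I_j}\sup_{t\le r_I}|\delta_IX_t|,$$
which lies in $L^2$. By (10),
$$
\sup_{s\le t_k}|X_s(B^{(t_k)})-X_s|\le\Theta\quad\text{for all }k. \tag{23}
$$
Both $|H_t|$ and $|Z_t|$ are at most $C(1+X^*_t)$. For both integrands, therefore, $\tilde A\le C(1+\|\Theta\|_2)$.

Gronwall's inequality, applied pathwise, gives $\sup_t|\delta_IX_t|\le e^L\sup_t|\delta_IM_t|$. By Proposition 7(ii), $\|\Theta\|_2\le C\varepsilon_n(1+\|\Theta\|_2)$. Since $\varepsilon_n$ is small, we get $\|\Theta\|_2\le C\varepsilon_n$ and $\tilde A\le C$.

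Let $\operatorname{osc}=\max_k\sup_{s,t\in J_k}|X_t-X_s|$. The discrete integral in Proposition 7(iii) is constant on each $[t_k,t_{k+1})$, so that estimate also bounds the oscillation of $M$ over the leaves. Thus
$$
\|\Theta\|_2+\|\operatorname{osc}\|_2\le C\varepsilon_n. \tag{24}
$$
This estimate also passes to the limit from smooth to Lipschitz data.

**Step 2: the forward equation.** Put $e_k=\max_{i\le k}|X_{t_i}-X^n_{t_i}|$. For $t\in J_k$,
$$
|X_{\cdot\wedge t}-X^n_{\cdot\wedge t_k}|_\infty\le e_k+\operatorname{osc}. \tag{25}
$$
We have
$$
X_{t_k}-X^n_{t_k}=\sum_{i<k}\int_{J_i}\big(b(t,X)-b(t_i,X^n)\big)dt+\Big(M_{t_k}-\sum_{i<k}\tilde H_i\Delta_i\Big)+\sum_{i<k}\big(\tilde H_i-\sigma(t_i,X^n)\big)\Delta_i.
$$
The last sum is a $\mathcal G$-martingale. Its $i$-th term has second moment at most
$$2\int_{J_i}\mathbb E\big[|\tilde H_i-H_t|^2+|\sigma(t,X)-\sigma(t_i,X^n)|^2\big]dt.$$
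By Doob's inequality, Proposition 7(i) and (iii), and (2), (24), (25),
$$\mathbb Ee_k^2\le C\varepsilon_n^2+Ch\sum_{i<k}\mathbb Ee_i^2.$$
Gronwall's lemma gives $\|e_n\|_2\le C\varepsilon_n$. Since $|X-X^n|_\infty\le e_n+\operatorname{osc}$, the first term of (4) is bounded as claimed.

**Step 3: an exact discrete solution close to $(Y,Z)$.** Let $\tilde Z_k=Z_{t_k}(B^{(t_k)})$. Define, forward in time,
$$
\hat Y_0=Y_0,\qquad\hat Y_{k+1}=\hat Y_k-hf(t_k,X^n,\hat Y_k,\tilde Z_k)+\tilde Z_k\cdot\Delta_k.
$$
Subtract this recursion from $Y_t=Y_0-\int_0^tf\,ds+\int_0^tZ\cdot dB$. By (2) and (25),
$$|Y_t-\hat Y_{\lfloor nt\rfloor}|\le\mathcal E+L\int_0^t|Y_s-\hat Y_{\lfloor ns\rfloor}|\,ds,$$
where
$$
\begin{aligned}
\mathcal E={}&\sup_t\Big|\int_0^tZ\cdot dB-\sum_{k<\lfloor nt\rfloor}\tilde Z_k\cdot\Delta_k\Big|+L\int_0^1|Z_s-\tilde Z_{\lfloor ns\rfloor}|\,ds+L(e_n+\operatorname{osc})\\
&+C\sqrt h\Big(1+|X|_\infty+|Y|_\infty+\Big(\int_0^1|Z_s|^2ds\Big)^{1/2}\Big).
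\end{aligned}
$$
Proposition 7 and the previous steps give $\|\mathcal E\|_2\le C\varepsilon_n$. By Gronwall's inequality and Proposition 7(i), estimate (4) holds with $(\hat Y,\tilde Z)$ in place of $(Y^n,Z^n)$.

**Step 4: discrete stability.** The step $\xi_k$ is independent of $\mathcal G_{t_k}$. Hence both $(\hat Y,\tilde Z)$ and $(Y^n,Z^n)$ satisfy (3) with $\mathbb E_k=\mathbb E[\,\cdot\mid\mathcal G_{t_k}]$. Let $(y_k,z_k)$ be their difference. Then
$$\|y_n\|_2\le\|\hat Y_n-Y_1\|_2+\|g(X)-g(X^n)\|_2\le C\varepsilon_n.$$
We have $|y_k-\mathbb E_ky_{k+1}|\le hL(|y_k|+|z_k|)$. Together with Bessel's inequality, this gives
$$
\mathbb E_ky_{k+1}^2\ge(\mathbb E_ky_{k+1})^2+h|z_k|^2\ge(1-Ch)y_k^2+\tfrac h2|z_k|^2.
$$
It follows that $\max_k\mathbb Ey_k^2+h\sum_k\mathbb E|z_k|^2\le C\,\mathbb Ey_n^2$. Also $|y_k|\le\mathbb E_k\big[|y_n|+hL\sum_i(|y_i|+|z_i|)\big]$. By Doob's inequality,
$$
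\mathbb E\max_ky_k^2+h\sum_k\mathbb E|z_k|^2\le C\,\mathbb Ey_n^2. \tag{26}
$$
This proves Theorem 1. ∎

**Proof of Corollary 4.** For $a\ge1$, the pair $(Y,Z)/a$ solves the equation with data $g/a$ and $f(t,x,ay,az)/a$, and the same holds for the scheme. The new generator satisfies (A). So if $g/a$ satisfies (A), the error is at most $Ca\varepsilon_n$.

For $p=0$, the functional $\inf_{x'}\{g(x')+L\varepsilon_n^{\alpha-1}|x-x'|_\infty\}$ is $L\varepsilon_n^{\alpha-1}$-Lipschitz and differs from $g$ by at most $L\varepsilon_n^\alpha$. Apply Theorem 1 to it, and then use (26) and its continuous analogue.

For $p>0$, the variables $|X|_\infty$ and $|X^n|_\infty$ have uniformly Gaussian tails. Compose $g$ with the radial retraction onto a ball whose radius is a large multiple of $\sqrt{\log n}$. This changes both terminal values by $O(1/n)$ in $L^2$. The new functional is $\alpha$-Hölder with constant $O(\log^{p/2}n)$, so rescaling reduces the claim to the case $p=0$. ∎

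## 6. Proof of Theorem 2

We use the standard solution of a finite Dynkin game with adapted payoffs $\underline p_k\le\overline p_k$. The game has a saddle point, and its value process is given by
$$
V_n=\underline p_n,\qquad V_k=\min\big(\overline p_k,\max(\underline p_k,\mathbb E_kV_{k+1})\big). \tag{27}
$$

**Restriction to the grid.** Let $(V_k)$ be this value process on Wiener space, for the filtration $(\mathcal F_{t_k})$ and the payoffs $\underline\psi(t_k,X)$ and $\overline\psi(t_k,X)$. Over a leaf, each payoff oscillates by at most $o=L\big(\operatorname{osc}+\sqrt h(1+|X|_\infty)\big)$.

Let a prime denote rounding up to the grid. If $\varsigma$ is grid-valued, then $\Psi(\varsigma,\tau,X)\le\Psi(\varsigma,\tau',X)+o$. If $\tau$ is grid-valued, then $\Psi(\varsigma,\tau,X)\ge\Psi(\varsigma',\tau,X)-o$; here we use $\underline\psi\le\overline\psi$ when $\varsigma<\varsigma'=\tau$. Applying these inequalities to the grid saddle point and using (24) gives
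$$|V-V_0|\le\mathbb E\,o\le C\varepsilon_n.$$

**Revisions of the value.** We have $V_k=v_k(X)$, where $v_k(x)$ is the value of the grid game on $[t_k,1]$ for the solution that equals $x$ on $[0,t_k]$. Stability of the SDE gives $|v_k(x)-v_k(x')|\le C(x-x')^*_{t_k}$. Consequently the variables $a_I=\delta_IV_{nr_I}$ satisfy
$$\sum_{j\ge1}\max_{I\in\mathcal I_j}|a_I|\le C\Theta.$$

For grid times $t$ put $\mathcal A_t=\sum_{j\ge1}\sum_{I\in\mathcal I_j}a_I\mathbf 1_{r_I\le t}$. Let $\varrho$ be a grid-valued $\mathcal G$-stopping time, and write
$$\mathbf 1_{r_I\le\varrho}=\mathbf 1_{l_I<\varrho}-\mathbf 1_{l_I<\varrho<r_I}.$$
By (9), $\mathbb E[a_I\mathbf 1_{l_I<\varrho}]=0$. The second indicator is nonzero for at most one interval per level. Therefore
$$
|\mathbb E\mathcal A_\varrho|\le C\,\mathbb E\Theta\le C\varepsilon_n\quad\text{for every such }\varrho. \tag{28}
$$

**Comparison in one filtration.** Put $\tilde V_k=V_k(B^{(t_k)})$. By (11),
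$$\tilde V_{k+1}-\mathcal A_{t_{k+1}}=V_{k+1}(\omega^{J_k})-\mathcal A_{t_k}.$$
The path $\omega^{J_k}$ is $B^{(t_k)}$ followed by a Brownian motion independent of $\mathcal G_{t_k}$. Hence
$$\mathbb E[\tilde V_{k+1}-\mathcal A_{t_{k+1}}\mid\mathcal G_{t_k}]=\mathbb E[V_{k+1}\mid\mathcal F_{t_k}](B^{(t_k)})-\mathcal A_{t_k}.$$
It follows that $\tilde V_k-\mathcal A_{t_k}$ satisfies (27) in the filtration $\mathcal G$, with payoffs
$$\underline\psi\big(t_k,X(B^{(t_k)})\big)-\mathcal A_{t_k},\qquad\overline\psi\big(t_k,X(B^{(t_k)})\big)-\mathcal A_{t_k}.$$
This $\mathcal G$-game therefore has value exactly $V_0$.

Since $\xi_k$ is independent of $\mathcal G_{t_k}$, recursion (27) also shows that $V^n$ is unchanged when the players use $\mathcal G$-stopping times. For any pair of such times, the expected payoffs of the two games differ by at most
$$L\,\mathbb E\big[\Theta+|X-X^n|_\infty\big]+\sup_\varrho|\mathbb E\mathcal A_\varrho|\le C\varepsilon_n,$$
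by (23), (24), (28) and Theorem 1. Thus $|V_0-V^n|\le C\varepsilon_n$. For optimal stopping the same proof applies with $\varsigma\equiv1$. ∎

## 7. Proof of Theorem 3

We use the classical argument with increments of logarithmic length. Suppose $|\xi|\le\kappa$. Put $q=\lfloor\log n/(6\kappa^2)\rfloor$ and
$$
g_n(x)=\tfrac12\max_{0\le i<\lfloor n/q\rfloor}\big(x_{(i+1)qh}-x_{iqh}-\kappa q\sqrt h\big)^+.
$$
This functional is $1$-Lipschitz in the grid values of $x$. It vanishes on every path of the walk, and on every such path stopped at any time.

For large $n$, each Brownian increment in the maximum exceeds $2\kappa q\sqrt h$ with probability
$$\mathbb P(\mathcal N>2\kappa\sqrt q)\ge e^{-3\kappa^2q}\ge n^{-1/2}.$$
These $\lfloor n/q\rfloor$ events are independent, so at least one occurs with probability tending to one. Hence
$$\mathbb E g_n(B)\ge\tfrac14\kappa q\sqrt h\ge c\,n^{-1/2}\log n.$$

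Part 1 follows because $g_n(B)\le\max_k|B_{t_k}-X^n_{t_k}|$ under any coupling. Part 2 follows because $Y_0=\mathbb Eg_n(B)$ and $Y^n_0=0$. For part 3 take $\underline\psi(t,x)=g_n(x_{\cdot\wedge t})$; then $V\ge\mathbb Eg_n(B)$ and $V^n=0$. ∎
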